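\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thmintro}{Theorem}
\newtheorem{printro}[thmintro]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defiintro}[thmintro]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Vect}{\mathbf{Vect}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator*{\colim}{colim}

\title[The universal property of strict polynomial functors]
{A short proof of the universal property of strict polynomial functors}
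\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Touz\'e has shown that, over any field, the category of strict polynomial
functors is free on one object among the tensor abelian categories modeled
on vector spaces. We give a short proof of this theorem. Existence and
uniqueness both follow from one lifting property, which is proved by
lifting subobjects. No resolution is used, and the functors obtained are
exact and monoidal from the outset.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $\kk$. The strict polynomial functors of Friedlander and Suslin
\cite{FS} form a $\kk$-linear abelian category $\PP$, with a symmetric
monoidal product which is exact in each variable. Categories with such a
structure are called \emph{tensor abelian categories}, and linear strong
symmetric monoidal functors are called \emph{tensor functors}. Let
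$I\in\PP$ be the identity functor. In characteristic zero, it is classical
that $I$ can be sent to any object of any tensor abelian category by an
essentially unique exact tensor functor. Touz\'e observed that super vector
spaces contradict this statement in odd characteristic
\cite[Example 2]{Tou}. He then proved that it holds over every field for
the following class of categories, in whose definition $\Vect$ stands for
the category of all vector spaces.

\begin{defiintro}[{\cite[Definition 4]{Tou}}]\label{def:modeled}
Let $\A$ be a tensor abelian category. A family of tensor functors
$e_x:\A\to\B_x$, $x\in X$, with values in tensor abelian categories
\emph{tests exactness} if the short exact sequences of $\A$ are precisely
the diagrams $0\to Y'\to Y\to Y''\to 0$ which every $e_x$ sends to a short
exact sequence. When such a family exists with $\B_x=\Vect$ for all $x$,
the category $\A$ is said to be \emph{modeled on vector spaces}.
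\end{defiintro}

\begin{thmintro}[{\cite[Theorem 5]{Tou}}]\label{thm:main}
If $\A$ is modeled on vector spaces, then each object $A$ of $\A$ is the
image of $I$ by an exact tensor functor $\Phi:\PP\to\A$. Any two such
functors are isomorphic as tensor functors.
\end{thmintro}

This article gives a simpler proof of theorem \ref{thm:main}. We derive
both of its assertions from the following lifting property.

\begin{thmintro}\label{thm:lifting}
Let $e:\A\to\B$ and $\Psi:\PP\to\B$ be exact tensor functors between tensor
abelian categories, with $e$ faithful. Let $A$ be an object of $\A$ and let
$t:e(A)\to\Psi(I)$ be an isomorphism. Then there are an exact tensor
functor $\Phi:\PP\to\A$ with $\Phi(I)=A$, and an isomorphism of tensor
functors $e\circ\Phi\simeq\Psi$ whose value on $I$ is $t$.
\end{thmintro}

Existence in theorem \ref{thm:main} is obtained by lifting along
$(e_x):\A\to\prod_x\Vect$, and uniqueness by lifting along the diagonal
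$\A\to\A\times\A$.

\subsection{Admissible categories and morphisms of tensor functors}
As in \cite{Tou}, a tensor abelian category is called \emph{admissible}
when each of its objects is the image of $I$ by some exact tensor functor
defined on $\PP$. Theorem \ref{thm:lifting} also yields, in a few lines,
the second main theorem of \cite{Tou} and the functorial form of
uniqueness.

\begin{thmintro}[{\cite[Theorem 9]{Tou}}]\label{thm:second}
The following tensor abelian categories are admissible:
\begin{enumerate}[(1)]
\item those which are modeled on vector spaces;
\item the quotients of admissible categories by tensor ideals;
\item those whose exactness is tested by a family of tensor functors with
values in admissible categories.
\end{enumerate}
\end{thmintro}

\begin{printro}[{\cite[Lemma 3]{Tou}}]\label{pr:morphisms}
Given exact tensor functors $\Phi,\Psi$ from $\PP$ to an arbitrary tensor
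abelian category $\A$, evaluation on $I$ is a bijection from the morphisms
of tensor functors $\Phi\to\Psi$ to $\Hom_\A(\Phi(I),\Psi(I))$.
\end{printro}

\subsection{Relation with earlier work}
To our knowledge, the only previous proof of theorem \ref{thm:main} is the
one in \cite{Tou}. There, $\Phi$ is defined on the tensor powers of $I$,
extended to the tensor products of divided powers by injective
copresentations, and extended to $\PP$ by projective presentations. The
tensor structure is constructed at each of the three stages, and so are the
morphisms of tensor functors needed for uniqueness. Exactness is
established last, by a comparison which runs through the three stages
again. Theorem \ref{thm:lifting} could be extracted from these arguments,
and it is close to \cite[Theorem 4.1(3)]{Tou}. Our contribution is a direct
proof of it, and the observation that it contains uniqueness. We share with
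\cite{Tou} the use of divided powers as generators and the evaluation
functors of section \ref{sss:ev}, but we rely on no result of that article.

Theorem \ref{thm:lifting} has the same shape as the universal property of
Nori's diagram categories, see \cite{AB}, and see \cite{BHP} for a tensor
version. Franjou and Pirashvili \cite{FP} describe the homogeneous strict
polynomial functors of degree $d$ as a quotient of a category of coherent
functors, which can be evaluated on any object with an action of the
symmetric group $\Si_d$. Coulembier \cite{Cou} relates them to polynomial
functors acting on all pretannakian categories. We do not use these
constructions. The argument by graphs which ends the proof of lemma
\ref{lm:equiv} is borrowed from categorical logic, where it is classical,
see \cite{MR} and \cite[Section D3.5]{Joh}.

\subsection{Strategy of proof and organization of the article}
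We do not construct $\Phi$ by hand. In the fiber product
$\PP\times_\B\A$, the object $J=(I,A,t)$ generates a tensor abelian
subcategory $\langle J\rangle$, which comes with two exact tensor functors
\[\PP\xleftarrow{\;p\;}\langle J\rangle\xrightarrow{\;q\;}\A\;.\]
We show that $p$ is an equivalence, and we take $\Phi=q\circ p^{-1}$. The
only point to check is that subobjects lift along $p$. They do because the
subobjects of a direct sum of tensor powers of $I$ can be written in terms
of permutations, kernels and images, and these make sense for $J$ as well.

Section \ref{sec:tens} collects standard definitions and formal facts.
Section \ref{sec:spf} recalls what we need from \cite{FS} and proves that
$p$ is an equivalence. Section \ref{sec:proofs} deduces the statements of
this introduction.

\subsection{Notations and terminology}
All categories and functors are $\kk$-linear, except of course the objects
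of $\PP$. These have bounded degree and finite dimensional values, as in
\cite{FS}. Associativity and unit constraints are left implicit, and
$Y^{\otimes 0}$ is the unit $\mathbf{1}$. A morphism of tensor functors is
a monoidal natural transformation. A tensor ideal is a Serre subcategory
stable under tensoring with arbitrary objects.

\section{Tensor abelian categories}\label{sec:tens}

\subsection{Exact functors and tensor functors}\label{ss:formal}
An exact functor $p:\C\to\D$ between abelian categories preserves images,
as well as finite sums and intersections of subobjects. In particular it is
faithful if and only if it kills no nonzero object. In that case $p$
reflects isomorphisms, as one sees on kernels and cokernels. It also
reflects inclusions between subobjects $Z,Y$ of an object $T$, since
$Z\subset Y$ means that $Z\to T/Y$ is zero.

If $p$ is a tensor functor, we identify $p(Y^{\otimes d})$ with
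$(pY)^{\otimes d}$ through the tensor structure. This identification is
compatible with the action of $\Si_d$ by permutation of the factors.

Finally, a tensor functor $p:\C\to\D$ which is an equivalence has a tensor
quasi-inverse \cite[Proposition 1.11]{DM}. More precisely, choose for each
object $F$ of $\D$ an object $sF$ of $\C$ and an isomorphism
$\epsilon_F:p(sF)\to F$. Then $s$ is a tensor functor in exactly one way
for which $\epsilon:p\circ s\to\id$ is an isomorphism of tensor functors.
Indeed, this requirement prescribes the images by $p$ of all the structure
maps of $s$, and $p$ is fully faithful.

\subsection{Fiber products}\label{ss:fiber}
Let $\Psi:\D\to\B$ and $e:\A\to\B$ be exact tensor functors between tensor
abelian categories. The objects of the fiber product $\D\times_\B\A$ are
the triples $(F,Y,t)$ with $F\in\D$, $Y\in\A$ and $t:eY\to\Psi F$ an
isomorphism. A morphism $(F,Y,t)\to(F',Y',t')$ is a pair
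$(u:F\to F',\,v:Y\to Y')$ such that $\Psi(u)\circ t=t'\circ e(v)$.

Since $\Psi$ and $e$ are exact, finite direct sums, kernels and cokernels
are computed componentwise. Since they are tensor functors, so are the
tensor product
\[(F,Y,t)\otimes(F',Y',t')=(F\otimes F',\,Y\otimes Y',\,t\otimes t'),\]
its unit and its constraints. Thus $\D\times_\B\A$ is a tensor abelian
category, the projections $p$ to $\D$ and $q$ to $\A$ are exact tensor
functors, and the third components form an isomorphism of tensor functors
$e\circ q\simeq\Psi\circ p$. If $e$ is faithful then so is $p$, because
$u=0$ forces $e(v)=0$.

\section{Strict polynomial functors and the equivalence lemma}
\label{sec:spf}

\subsection{Recollections of strict polynomial functors}

\subsubsection{}\label{sss:ev}
For $V$ finite dimensional, $F\mapsto F(V)$ is an exact tensor functor
$\PP\to\Vect$. For an arbitrary vector space $V$, put
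$\ev_V(F)=\colim_U F(U)$, where $U$ runs over the finite dimensional
subspaces of $V$. Filtered colimits are exact and commute with tensor
products, so $\ev_V$ is an exact tensor functor, and $\ev_V(I)=V$.

\subsubsection{}\label{sss:gamma}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a tuple of nonnegative integers with sum
$d$. The tensor product of divided powers
$\Gamma^\mu=\Gamma^{\mu_1}\otimes\dots\otimes\Gamma^{\mu_r}$ is the
subobject of invariants
\[\Gamma^\mu=\bigcap_{\sigma\in\Si_\mu}\Ker(\id-\sigma)
\;\subset\; I^{\otimes d}\]
under the Young subgroup $\Si_\mu\subset\Si_d$. Write $b_1,\dots,b_r$ for
the standard basis of $\kk^r$, and let
$v_\mu=b_1^{\otimes\mu_1}\otimes\dots\otimes b_r^{\otimes\mu_r}
\in\Gamma^\mu(\kk^r)$. We use two basic facts
\cite[Theorem 2.10 and Corollary 2.12]{FS}, valid for every $F$ in $\PP$.
\begin{enumerate}[(a)]
\item\label{fact:gen} There is an epimorphism onto $F$ from a finite direct
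sum of functors $\Gamma^\mu$.
\item\label{fact:yoneda} (Yoneda lemma.) The map $u\mapsto u(v_\mu)$
identifies $\Hom_\PP(\Gamma^\mu,F)$ with the subspace of $F(\kk^r)$ of
weight $\mu$ for the diagonal torus $\mathbb{G}_m^r$.
\end{enumerate}

\begin{lm}\label{lm:perm}
A morphism $u:\Gamma^\mu\to I^{\otimes n}$ is zero if $n\ne d$. If $n=d$,
it is the restriction of the action of an element of $\kk\Si_d$ on
$I^{\otimes d}$.
\end{lm}
\begin{proof}
The weight $\mu$ subspace of $(\kk^r)^{\otimes n}$ is spanned by the
tensors $b_{j_1}\otimes\dots\otimes b_{j_n}$ in which each $b_j$ occurs
$\mu_j$ times. There are none if $n\neq d$, and otherwise they are the
permutations of $v_\mu$. So $u(v_\mu)$ is $0$ in the first case, and
$a\cdot v_\mu$ for some $a\in\kk\Si_d$ in the second. By
\eqref{fact:yoneda}, this value determines $u$.
\end{proof}

\subsection{The subcategory $\langle J\rangle$ and the equivalence lemma}
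For an object $J$ of a tensor abelian category $\C$, let $\langle J\rangle$
be the full subcategory of the objects isomorphic to a subquotient of a
finite direct sum of tensor powers $J^{\otimes n}$, $n\ge 0$. It contains
the unit, and it is stable under finite direct sums and subquotients. It is
stable under $\otimes$ because $\otimes$ is exact. Hence it is a tensor
abelian category, and its inclusion in $\C$ is an exact tensor functor.

\begin{lm}\label{lm:equiv}
Let $\C$ be a tensor abelian category, let $p:\C\to\PP$ be a faithful exact
tensor functor, and let $J$ be an object with $pJ=I$. Then $p$ restricts to
an equivalence $\langle J\rangle\to\PP$.
\end{lm}
\begin{proof}
\emph{Subobjects lift.} Let $T$ be a finite direct sum of tensor powers of
$J$, and let $G$ be a subobject of $pT$. By \eqref{fact:gen}, $G$ is the
sum of the images of finitely many morphisms $u:\Gamma^\mu\to pT$. For each
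of them, consider
\[K_\mu=\bigcap_{\sigma\in\Si_\mu}\Ker(\id-\sigma)\;\subset\;
J^{\otimes d},\qquad\text{so that}\quad pK_\mu=\Gamma^\mu\;.\]
By lemma \ref{lm:perm}, the nonzero components of $u$ are given by elements
of $\kk\Si_d$. Letting the same elements act on $J^{\otimes d}$, we get a
morphism $\tilde u:K_\mu\to T$ with $p(\tilde u)=u$. Therefore
$G=p\big(\sum_u\Img\tilde u\big)$. As $p$ also reflects inclusions, we have
shown that
\begin{equation}\label{eqn:sub}
\text{$p$ is an isomorphism between the posets of subobjects of $T$ and of
$pT$.}
\end{equation}

\emph{Essential surjectivity.} Since $\Gamma^\mu\subset I^{\otimes d}$,
fact \eqref{fact:gen} shows that every object of $\PP$ is a subquotient of
some $pT$. By \eqref{eqn:sub} it is isomorphic to $pY/pZ\simeq p(Y/Z)$ for
some $Z\subset Y\subset T$.

\emph{Fullness.} Let $M,N$ be objects of $\langle J\rangle$ and let
$f:pM\to pN$ be a morphism. Write $M\oplus N\simeq Y/Z$ with
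$Z\subset Y\subset T$. The graph of $f$ is a subobject of $pM\oplus pN$, so
it corresponds to a subobject of $pT$ lying between $pZ$ and $pY$. By
\eqref{eqn:sub}, this graph equals $pW$ for some $W\subset M\oplus N$. The
projection $\pi_M:W\to M$ becomes an isomorphism under $p$, hence it is an
isomorphism. If $\pi_N:W\to N$ is the other projection, then
$f=p(\pi_N\circ\pi_M^{-1})$.
\end{proof}

\section{The lifting property: proof of the main results}
\label{sec:proofs}

\begin{proof}[Proof of theorem \ref{thm:lifting}]
Let $J=(I,A,t)$ in $\PP\times_\B\A$, and let $p,q$ be the two projections.
By section \ref{ss:fiber} the functor $p$ is faithful, so it restricts to
an equivalence $\langle J\rangle\to\PP$ by lemma \ref{lm:equiv}. Choose a
tensor quasi-inverse $s$ as in section \ref{ss:formal}, with $sI=J$ and
$\epsilon_I=\id$. Being an equivalence, $s$ is exact. Hence $\Phi=q\circ s$
is an exact tensor functor with $\Phi(I)=A$, and the composite isomorphism
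of tensor functors
\[e\circ\Phi=e\circ q\circ s\;\simeq\;\Psi\circ p\circ s\;\simeq\;\Psi\]
takes the value $t$ on $I$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $(e_x:\A\to\Vect)_{x\in X}$ test exactness. The tensor functor
$e=(e_x):\A\to\prod_x\Vect$ is exact. It is faithful, for if $eY=0$ then
$0\to0\to Y\to0\to0$ is a short exact sequence, that is, $Y=0$. Theorem
\ref{thm:lifting}, applied to $\Psi=(\ev_{e_xA})_{x\in X}$ and $t=\id$,
gives the existence of $\Phi$.

Now let $\Phi_1,\Phi_2$ be two exact tensor functors sending $I$ to $A$.
Apply theorem \ref{thm:lifting} to the diagonal $\A\to\A\times\A$, with
$\Psi=(\Phi_1,\Phi_2)$ and $t=\id$. We obtain $\Phi$ such that
$(\Phi,\Phi)\simeq(\Phi_1,\Phi_2)$, whence isomorphisms of tensor functors
$\Phi_1\simeq\Phi\simeq\Phi_2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:second}]
Assertion (1) is part of theorem \ref{thm:main}. Assertion (2) holds
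because a quotient functor $\A\to\A/\I$ is an exact tensor functor which is
the identity on objects. For (3), repeat the existence proof above with
$\prod_x\B_x$ in place of $\prod_x\Vect$, replacing $\ev_{e_xA}$ by an
exact tensor functor $\PP\to\B_x$ which sends $I$ to $e_xA$.
\end{proof}

\begin{proof}[Proof of proposition \ref{pr:morphisms}]
The arrows of $\A$ form a tensor abelian category $\A^\to$, in which all
operations are computed on sources and targets. Taking source and target is
a faithful exact tensor functor $\A^\to\to\A\times\A$. Given
$f:\Phi(I)\to\Psi(I)$, theorem \ref{thm:lifting} lifts $(\Phi,\Psi)$ to a
tensor functor $\PP\to\A^\to$ which sends $I$ to $f$. This lift amounts to
a morphism of tensor functors $\Phi'\to\Psi'$ with value $f$ on $I$. It
comes with isomorphisms of tensor functors $\Phi\simeq\Phi'$ and
$\Psi'\simeq\Psi$ which are the identity on $I$. The composite
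$\Phi\to\Psi$ has value $f$ on $I$, which proves surjectivity.

Two morphisms of tensor functors $\Phi\to\Psi$ which agree on $I$ agree on
the finite direct sums of its tensor powers. As $\Phi$ and $\Psi$ are
exact, they also agree on the subquotients of these sums, hence everywhere
by \eqref{fact:gen}.
\end{proof}

\end{document}
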